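# A pigeonhole proof of the lower bound on the range of a rotor walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florescu, Levine and Peres proved that every rotor walk on an Eulerian graph embedded periodically in $\mathbb R^d$ visits at least $ct^{d/(d+1)}$ vertices in $t$ steps. Their proof decomposes the walk into excursions and shows that the excursions are nested. We give a two-paragraph proof with no such decomposition. A walk that uses only $m$ edges repeats one in any $m+1$ consecutive steps, and this forces it to reach every neighbour of its current position within $m$ steps. Its range therefore contains a ball of radius $t/m$, and the theorem follows.

## 1. The theorem

Let $G$ be a connected, locally finite directed graph. Loops and multiple edges are allowed. We assume that $G$ is *Eulerian*: each vertex $v$ has the same number $\deg(v)\ge 1$ of incoming and of outgoing edges.

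Edges are always directed, but *connected*, *neighbour* and *distance* refer to the underlying undirected graph. Fix a vertex $o$, and for real $r>0$ put
$$B(r)=\{x:\operatorname{dist}(o,x)<r\}.$$

In a (simple) *rotor walk* $o=X_0,X_1,X_2,\dots$, the successive exits from each vertex run through its outgoing edges in a fixed cyclic order. The cyclic orders (the *mechanism*) and their starting points (the *initial rotors*) are arbitrary. We use only the following property.

> **(P)** Between two uses of an edge out of $v$, the walk uses every other edge out of $v$.

*Step $s$* is the move from $X_s$ to $X_{s+1}$, so the first $t$ steps are steps $0,\dots,t-1$. The *range* is $R_t=\{X_0,\dots,X_{t-1}\}$.

**Theorem.** *Suppose that all degrees are at most $\Delta$, and that for some $\kappa,d>0$ we have $|B(r)|\ge\kappa r^d$ for all $r>0$. Then every rotor walk started at $o$ satisfies*
$$|R_t|\ \ge\ \kappa^{1/(d+1)}\,(t/\Delta)^{d/(d+1)}\qquad\text{for all } t\ge1 .$$

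We say that $G$ is *periodically embedded in $\mathbb R^d$* if its vertices are points of $\mathbb R^d$ and the translations by some rank-$d$ lattice are automorphisms of $G$, with finitely many vertex orbits.

**Corollary** ([FLP, Theorem 1.1]). *If $G$ is periodically embedded in $\mathbb R^d$, then every rotor walk on $G$ visits at least $ct^{d/(d+1)}$ distinct vertices in $t$ steps. The constant $c>0$ depends only on $G$, and not on the mechanism, the initial rotors or the starting vertex.*

## 2. Previous work and what is new

Priezzhev, Dhar, Dhar and Krishnamurthy [PDDK] predicted the exponent $2/3$ on $\mathbb Z^2$ by a heuristic argument. Florescu, Levine and Peres [FLP] proved the Corollary. The exponent is optimal on $\mathbb Z^d$, by a construction of Angel and Holroyd [AH, Theorem 5].

The simplest earlier proof that I know is the one in [FLP]. Bou-Rabee and Peres [BP] recently proved a matching upper bound and a shape theorem for clockwise uniform rotors on $\mathbb Z^2$. They take the lemmas of [FLP] as their starting point.

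The proof in [FLP] cuts the walk into *excursions*, each consisting of $\deg(o)$ returns to $o$. This device also appears in [BEGT, YWB, AH]. The proof has four stages.

1. The first repeated edge leaves $o$, so an excursion visits each $x$ at most $\deg(x)$ times (Lemma 2.1).
2. If a path of rotors leads from $x$ to $o$, then a completed excursion visits $x$ exactly $\deg(x)$ times. This is an induction along the path (Lemma 2.2).
3. After an excursion, the last exits form such paths from all the vertices it visited. Hence the excursions are nested, and by a second induction the $n$th one covers the ball of radius $n$ (Lemma 2.4 and Corollary 2.5).
4. Summing the lengths of the excursions bounds the number of visits to $o$. This bounds the number of visits to every other vertex, and hence the range (Theorem 3.1).

**What is new here is a proof that dispenses with stages 2, 3 and 4.** We keep only the count behind stage 1. It is known ([AH, Lemma 8], [BEGT, §4.2]), and we prove it again below. Two changes make it sufficient.

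- We apply it from whichever vertex the walk has reached, and not only from $o$. So we never need to show that the walk comes back to re-cover old territory, which is the purpose of stages 2 and 3.
- We measure time in windows whose length is set by the final range, and not in excursions. This gives an inequality for $|R_t|$ in terms of itself, so no bound on the number of visits to a vertex is needed.

The proof never examines a rotor configuration, and it does not depend on whether excursions terminate.

Adding up hitting times along a shortest path is a classical idea for random walks [AKLLR]. On finite Eulerian graphs, bounds of the form (distance) × (number of edges) are known for rotor walk [YWB] and for the related least-used-edge rule [KS]. The Claim below is a local bound of this type.

## 3. The proof

**Lemma.** *If two of the steps $a,a+1,\dots,a+m$ use the same edge, then steps $a,\dots,a+m-1$ use every edge into or out of $X_a$. In particular, every neighbour of $X_a$ is visited by time $a+m$.*

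*Proof.* Let $b$ be the first of these steps to reuse the edge of an earlier one among them, and let $v=X_b$. Steps $a,\dots,b-1$ use distinct edges, and by (P) these include all $\deg(v)$ edges out of $v$. So $v$ appears at least $\deg(v)+1$ times in the list $X_a,\dots,X_b$. The appearances after time $a$ are arrivals along distinct edges into $v$, and there are only $\deg(v)$ such edges. Hence $X_a=v$, and all the edges into $v$ have been used as well. ∎

*Proof of the Theorem.* Put $m=\Delta|R_t|$. Each of the first $t$ steps leaves a vertex of $R_t$, so these steps use at most $m$ different edges.

> **Claim.** If $\operatorname{dist}(o,y)=j$ and $jm<t$, then $y$ is visited by time $jm$.

This is clear for $j=0$. For $j\ge1$, induction shows that some neighbour of $y$ is visited at a time $a\le(j-1)m$. Since $a+m<t$, two of the $m+1$ steps $a,\dots,a+m$ use the same edge. By the Lemma, $y$ is visited by time $a+m\le jm$, which proves the Claim.

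Thus $B(t/m)\subseteq R_t$, and so
$$|R_t|\ \ge\ \kappa\left(\frac{t}{\Delta|R_t|}\right)^{d}.$$
Rearranging gives the Theorem. ∎

For the Corollary we need the standard fact that a periodic graph has $d$-dimensional volume growth. It is used without proof in [FLP], and we check it for completeness.

*Proof of the Corollary.* Let $z_1,\dots,z_d$ be a basis of the lattice. There are finitely many vertex orbits, so
$$\Delta=\max_x\deg(x)\qquad\text{and}\qquad L=\max_{x,i}\operatorname{dist}(x,x+z_i)$$
are finite. For any $o$, the vertices $o+\sum_i k_iz_i$ with integers $0\le k_i<r/(dL)$ are distinct and lie in $B(r)$. Hence $|B(r)|\ge (r/(dL))^d$, and the Theorem gives
$$|R_t|\ \ge\ \left(\frac{t}{dL\Delta}\right)^{d/(d+1)}. \qquad ∎$$

Our $R_t$ is the range as defined in [FLP, §3]. The introduction of [FLP] uses $\{X_1,\dots,X_t\}$ instead. The same bound holds for that set, because $X_1,X_2,\dots$ is itself a rotor walk and the constant does not depend on the starting vertex.

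## 4. Other consequences

The proof is complete. This section shows that the same argument also gives the range bound for general graphs and the cover time bounds of [FLP]. Note that the Claim holds for any integer $m$ such that the first $t$ steps use at most $m$ different edges. It needs no hypothesis on degrees or growth.

### Arbitrary growth and unbounded degrees

Following [FLP, §3], let $v(n)$ be the number of edges incident to the set of vertices reachable from $o$ by a directed path of length at most $n$. Put
$$W(r)=\sum_{n=0}^{r-1}v(n),\qquad W^{-1}(t)=\min\{r\in\mathbb N:W(r)>t\}.$$
Let $\Delta_t$ be any upper bound for the degrees in $R_t$. Then for all $t\ge1$,
$$|R_t|\ \ge\ \frac{t}{\Delta_t\,W^{-1}(t)}. \tag{1}$$

*Proof.* Let $m=\Delta_t|R_t|$ and $r=W^{-1}(t)$, and suppose that $rm<t$. By the Claim, each vertex within distance $r-1$ of $o$ is visited by time $(r-1)m$. By the Lemma, all edges incident to it are used in the first $t$ steps. So $v(r-1)\le m$, and $W(r)\le rm<t$. This contradicts the definition of $r$. ∎

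On regular graphs, (1) implies [FLP, Theorem 3.1(iii)], where the denominator is $\deg(o)W^{-1}(t)+\Delta_t-1$.

On irregular graphs the factor $\deg(o)$ printed in the 2014 version is too small. To see this, attach a leaf $o$ to $\mathbb Z^2$ and apply [AH, Proposition 11] to the balls around $o$. At time $t=W(r)\sim\frac83r^3$ the resulting walk has $|R_t|\sim2r^2$, whereas the printed bound is asymptotic to $\frac83r^2$. This affects only the constant in the main theorem of [FLP].

### Cover times

If $G$ is finite, with edge set $E$ and diameter $D$, we may take $m=|E|$ for every $t$. By the Claim, every vertex is visited by time $D|E|$. By the Lemma, every edge is then used in the first $(D+1)|E|$ steps. These are the bounds of [FLP, Theorem 6.1].
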